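\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\ee}{\mathrm e}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Sol}{Sol}

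\title[Isomonodromic Hamiltonians in arbitrary rank]{Hamiltonian representation of isomonodromic deformations of meromorphic connections of arbitrary rank and formal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We write the isomonodromy equations of meromorphic connections as explicit Hamiltonian systems in the apparent singularities of the oper gauge and their momenta. The rank, the genus of the base curve and the formal types are arbitrary: the poles may be ramified, eigenvalues may be repeated, and the formal monodromies may have Jordan blocks. The Lax matrix is the solution of a linear system, and the Hamiltonians are residues computed from its entries. We prove that these coordinates exist generically near every irreducible connection, and that they are birational when the multiplicities of the formal types are coprime. This extends a theorem of Marchal, Orantin and Alameddine on generic rank two connections on $\PP^1$.
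\end{abstract}

\maketitle

\section{Introduction}

Since R.~Fuchs and Garnier, a standard way to make isomonodromy equations explicit has been to replace a linear system by a scalar equation and to take its apparent singularities as position variables. The equations of Jimbo, Miwa and Ueno \cite{JMU} are known to be symplectic and Hamiltonian in any rank \cite{Boalch,Krichever,Yamakawa,BHH}. Those results are intrinsic or use other coordinates. To work with apparent singularities, one has to show that they are coordinates, recover the connection from them, and find the Hamiltonians.

Marchal, Orantin and Alameddine \cite{MOA} did this for rank two connections on $\PP^1$ with regular semisimple leading coefficients at all poles. Among the problems they leave open are the extension to any rank and the extension to ramified poles and repeated eigenvalues. The following cases are known.

In rank two, ramified poles on $\PP^1$ are treated by Komyo \cite{Komyo}, using the normal forms of \cite{DL}, and by Marchal and Alameddine \cite{MA}. Iwasaki \cite{Iwasaki} treats Fuchsian equations on any curve. Komyo, Loray, Saito and Szab\'o \cite{KLSS} obtain birational Darboux coordinates for generic unramified connections on any curve, as a first step towards the Hamiltonians.

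In higher rank, Dubrovin and Mazzocco \cite{DM} treat generic Fuchsian systems on $\PP^1$, and Alameddine and Marchal \cite{AM} treat one irregular system of rank three. Saito and Szab\'o define apparent singularities for logarithmic connections (see the account in \cite{Matsumoto}). For holomorphic connections, Dimakis, Dinh and Xu \cite{DDX} show that apparent singularities define Lagrangian correspondences with Hilbert schemes. Rains \cite{Rains} relates moduli of differential equations to deformed Hilbert schemes through noncommutative surfaces. To our knowledge, Hamiltonians in these coordinates were not available for general irregular connections of rank greater than two, even generic ones on $\PP^1$.

We carry out both extensions at once, on an arbitrary compact Riemann surface. The results are the following.
\begin{itemize}
\item For every formal type, the Lax matrix in the oper gauge solves an explicit linear system. We determine exactly when the solution is unique (Proposition \ref{PropLinear}).
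\item The Hamiltonians for the irregular times, the positions of the poles and the moduli of the curve are given by two residue formulas (Definition \ref{DefHam}).
\item Near every irreducible connection, the apparent singularities generically give Darboux coordinates, and isomonodromy is equivalent to Hamilton's equations (Theorem \ref{ThmMain}).
\item If the multiplicities of the formal types are coprime, for instance if one of them is $1$, the coordinates are birational and the Hamiltonians are rational (Theorem \ref{ThmBir}). The auxiliary matrices then also solve a linear system (Proposition \ref{PropAux}).
\item On $\PP^1$, the equations for the accessory coefficients are obtained by evaluating the quantum curve on a pair of Calogero--Moser matrices (Section \ref{SecEx}).
\end{itemize}

Instead of solving the compatibility equations, we compute Krichever's two-form \cite{Krichever} in the oper gauge, as is done in \cite{DM,Komyo}. The local computation uses the Miura factorization, in the manner of \cite{KW,DS}. Our conditions at the poles extend Oshima's generalized Riemann scheme \cite{Oshima} to irregular types, and the normalization $\chi=1$ is the one used in \cite{KLSS}. Genericity comes from comparing the rank of the two-form with the number of zeros of a Wronskian. The longer proofs are in the appendices. We set $\hbar=1$.

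\section{Meromorphic connections, oper gauge and Darboux coordinates}

\subsection{Meromorphic connections and irregular times}

Let $\Sigma$ be a compact connected Riemann surface of genus $\gamma$. Fix a nonconstant meromorphic function $\lambda$ and put $\partial=d/d\lambda$. Let $\cR\subset\Sigma$ be a finite set containing the zeros and poles of $d\lambda$. At $s\in\cR$ choose a coordinate $z$ such that $\lambda=X_s+z^j$ or $\lambda=z^{-j}$ for some $j\ge1$. At any other point $x$ put $z=\lambda-\lambda(x)$. We write $\vt=z\,d/dz$ and $\cO=\C[[z]]$. The setting of \cite{MOA} is $\Sigma=\PP^1$ with its standard coordinate.

A connection of rank $d\ge2$ is a $d$-dimensional vector space $M$ over $\C(\Sigma)$ with an action of $\partial$ satisfying the Leibniz rule. The system $\partial\Psi=L\Psi$ corresponds to the space of row vectors with $\partial w=w'+wL$. We denote by $M_x$ the formal completion at $x$.

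A \emph{block} $\alpha$ consists of three data:
\begin{itemize}
\item a polynomial $Q_\alpha$ without constant term in $\zeta^{-1}$, where $\zeta=z^{1/e_\alpha}$ and $e_\alpha$ is minimal;
\item an exponent $\theta_\alpha\in\C$;
\item a partition $n_{\alpha,0}\ge n_{\alpha,1}\ge\cdots$ of an integer $m_\alpha\geq 1$, the \emph{multiplicity}.
\end{itemize}
Put $V_\alpha=\bigoplus_k\C[\eps]/(\eps^{n_{\alpha,k}})$, and let $M_\alpha=V_\alpha((\zeta))$ with $\vt$ acting as $\vt+\vt Q_\alpha+\theta_\alpha+\eps$. By the Levelt--Turrittin theorem \cite[Ch.~3]{vdPS}, every formal connection is a direct sum of such modules. We group the summands so that Galois conjugate $Q_\alpha$ are equal, and so that distinct blocks with the same $Q_\alpha$ have exponents that differ modulo $e_\alpha^{-1}\mathbb Z$.

Fix a list of blocks at each $s\in\cR$, with $\sum_\alpha e_\alpha m_\alpha=d$. Listing the conjugates of each $Q_\alpha$, $m_\alpha$ times, gives the exponential factors
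\[
Q_i=\sum_{k>0}t_{i,k}z^{-k},\qquad 1\le i\le d .
\]
Degrees are taken in $z^{-1}$, with $\deg0=0$.

The \emph{times} are the finite values $X_s$ and the coefficients $t_{i,k}$, for $k$ up to a fixed bound. We let them vary while preserving the Galois action and all the degrees $\deg(Q_i-Q_j)$. The exponents and partitions stay fixed. The times then range over a connected open subset $T$ of a vector space, which can be taken Zariski open in the setting of \cite{MOA}.

Varying $X_s$ means regluing the $z$-disc by $\lambda=X_s+z^j$. For $j=1$ this moves the point, and for $j>1$ it deforms the covering. These are the usual Hurwitz coordinates. For a generic $\lambda$ of large degree they give all deformations of the pointed curve.

\begin{definition}
A connection has \emph{type} $t\in T$ if $M_s\simeq\bigoplus_\alpha M_\alpha$ for $s\in\cR$ and $M_x$ is trivial for $x\notin\cR$. It extends to a vector bundle $E$, with $E_s=\bigoplus_\alpha V_\alpha[[\zeta]]$ and with $E_x$ spanned by horizontal sections for $x\notin\cR$.
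\end{definition}

The horizontal endomorphisms of $M_s$ form the algebra $\bigoplus_\alpha\End_{\C[\eps]}V_\alpha$. They preserve $E_s$, so $E$ is well defined. We shall use the numbers
\begin{gather*}
I_s=\sum_{i,j}\deg(Q_i-Q_j),\qquad c_s=\sum_{\alpha,k}(2k+1)n_{\alpha,k},\qquad D_s=d^2+I_s-c_s,\\
\tau_s=\sum_\alpha m_\alpha\Big(e_\alpha\theta_\alpha+\frac{e_\alpha-1}{2}\Big).
\end{gather*}
Here $c_s$ is the dimension of the above algebra, and $\tau_s$ is the residue of the connection on $\det E$, so that $\deg E=-\sum_s\tau_s$. Put
\begin{equation}\label{gchi}
g=1+d^2(\gamma-1)+\frac12\sum_sD_s,\qquad \chi=\chi(E)=d(1-\gamma)-\sum_s\tau_s,\qquad N=g+\chi-1 .
\end{equation}

\begin{remark}\label{RemChi}
Replacing $\theta_\alpha$ by $\theta_\alpha-1/e_\alpha$ leaves $M$ unchanged and adds $m_\alpha$ to $\chi$. We therefore \emph{assume $\chi\ge1$}, without loss of generality. If the $m_\alpha$, taken over all poles, have greatest common divisor $1$, we can arrange that $\chi=1$.
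\end{remark}

\subsection{Scalar differential equation and apparent singularities}

A cyclic vector $v\in M$ is annihilated by a unique monic operator
\[
P_v=\partial^d+a_1\partial^{d-1}+\dots+a_d .
\]
The basis $v,\partial v,\dots,\partial^{d-1}v$ is the \emph{oper gauge}, in which $L$ is the companion matrix of $P_v$. The Wronskian
\[
W(v)=v\wedge\partial v\wedge\dots\wedge\partial^{d-1}v\;(d\lambda)^{d(d-1)/2}
\]
is a meromorphic section of $\det E\otimes K_\Sigma^{d(d-1)/2}$. We define the \emph{excess} of $v$ at $x$ by $\ex_x(v)=\operatorname{ord}_xW(v)+D_x/2$, with $D_x=0$ for $x\notin\cR$. Computing the degree of this line bundle gives
\begin{equation}\label{count}
\sum_{x\in\Sigma}\ex_x(v)=N .
\end{equation}
For $v\in H^0(E)$, the \emph{apparent singularities} are the zeros $q_j$ of $W(v)$ outside $\cR$. We also write $q_j$ for $\lambda(q_j)$. Their \emph{momenta} are
\begin{equation}\label{momenta}
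p_j=\Res_{q_j}\big(\tfrac12a_1^2-a_2\big)\,d\lambda .
\end{equation}

\subsection{The linear system for the Lax matrix}

Fix $t\in T$, distinct points $q_1,\dots,q_N\notin\cR$, and $p_1,\dots,p_N\in\C$. The unknown is a monic operator $P$ of order $d$. Its coefficients are meromorphic on $\Sigma$, and their poles outside $\cR$ are at most simple and lie at the $q_j$. At $s\in\cR$ put $\tilde P=(\vt\lambda)^dP$, which is monic in $\vt$. We impose two sets of conditions.

\smallskip\noindent\textbf{(L1)} For each $s$ and each block $\alpha$ at $s$, with $\nu_\alpha=\sum_j\deg(Q_\alpha-Q_j)$,
\[
\tilde P\big(\ee^{Q_\alpha}z^{\theta_\alpha+\rho}\big)=\ee^{Q_\alpha}z^{\theta_\alpha+\rho-\nu_\alpha}\sum_{l\ge0}b_{\alpha,l}(\rho)\,\zeta^l,
\]
where $b_{\alpha,l}(\rho)$ is divisible by $\prod_{k\ge0}(\rho-k/e_\alpha)^{n_{\alpha,k+l}}$.

\smallskip\noindent\textbf{(L2)} For each $j$, the expansion
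\[
y^d+\sum_ka_ky^{d-k}=\frac{C_j(y)}{\lambda-q_j}+B_j(y)+O(\lambda-q_j)
\]
satisfies $B_j(y)+(y-p_j)C_j(y)=0$.

\smallskip
Both conditions are linear in $P$.

\begin{proposition}\label{PropLinear}\leavevmode
\begin{enumerate}
\item A cyclic vector $v\in H^0(E)$ has $\ex_x(v)\ge0$ for all $x$. Hence it has at most $N$ apparent singularities.
\item The solutions of \textup{(L1), (L2)} are exactly the operators $P_v$, where $M$ has type $t$ and $v\in H^0(E)$ is cyclic with apparent singularities $q_1,\dots,q_N$ and momenta $p_1,\dots,p_N$.
\item If $P_v$ is a solution, the set of all solutions is an affine space over $H^1(E)^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
See Appendix \ref{AppA}.
\end{proof}

By (2), the solutions have poles of bounded order on $\cR$. Thus (L1), (L2) is a finite linear system.

\section{General isomonodromic deformations and auxiliary matrices}

\subsection{Families and the fundamental two-form}

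Let $L_s^{\rm mod}(t)$ be the matrix of $\bigoplus_\alpha M_\alpha$ in a fixed basis $\zeta^k\otimes w$, with $0\le k<e_\alpha$ and $w$ in a basis of $V_\alpha$. Put $L_x^{\rm mod}=0$ for $x\notin\cR$. We write $G\cdot L=GLG^{-1}+G'G^{-1}$ and $\nabla A=A'+[A,L]$.

A \emph{family} over a complex manifold $\cB$ is a holomorphic map $t:\cB\to T$ together with a matrix $L(b)$ of type $t(b)$, holomorphic in $b$. We require that the poles of $L$ be distinct points moving holomorphically. At each of them we require $L=G_x\cdot L_x^{\rm mod}$, where $G_x^{\pm1}$ are formal Laurent matrices with bounded pole order and coefficients holomorphic in $b$.

A tangent vector $\delta$ to $\cB$ acts by differentiation at fixed $\lambda$. It is \emph{vertical} if $\delta t=0$. As in \cite{MOA}, it is \emph{isomonodromic} if the compatibility equation $\delta L=\nabla A$ holds for some meromorphic matrix $A$.

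Let $\Psi_x$ be the formal fundamental matrix obtained from $G_x$. Since the formal monodromy is constant, $\Xi_x=\delta\Psi_x\,\Psi_x^{-1}$ has entries in $\C((z))$, and $\delta L=\nabla\Xi_x$. Thus $\delta L$ defines a class in
\[
\HH=\{\text{meromorphic matrices $\phi$ with $\phi=\nabla\xi_x$ formally at every $x$}\}\,/\,\{\nabla A\}.
\]
This class is unchanged by meromorphic gauge transformations depending on $b$. It vanishes exactly when $\delta$ is isomonodromic. By integration by parts and the residue theorem,
\[
\langle\phi_1,\phi_2\rangle=\sum_x\Res_x\Tr(\xi_{1,x}\phi_2)\,d\lambda
\]
is a well defined skew form on $\HH$. The \emph{fundamental two-form} is the holomorphic form $\Omega(\delta_1,\delta_2)=\langle\delta_1L,\delta_2L\rangle$ on $\cB$.

We call a family \emph{complete} if $t$ is a submersion, all members have only scalar endomorphisms, and $\delta\mapsto[\delta L]$ maps each vertical tangent space isomorphically onto $\HH$. Complete families serve as local charts of the moduli space.

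\begin{proposition}\label{PropComplete}
Let $M$ have only scalar endomorphisms. Then $\dim\HH=2g$, the skew form is nondegenerate, and $M$ belongs to a complete family.
\end{proposition}

\begin{proof}
See Appendix \ref{AppB}.
\end{proof}

In a complete family, $\Omega$ is therefore nondegenerate on the fibres of $t$, and
\begin{equation}\label{criterion}
\delta\text{ is isomonodromic}\iff\Omega(\delta,\delta')=0\text{ for all vertical }\delta'.
\end{equation}

\subsection{The auxiliary matrix}

In the oper gauge, the first row of $A$ defines an operator $\cA$ of order less than $d$. The $k$-th row is then the remainder of $\partial^{k-1}\cA$ modulo $P$. If $v_\alpha$ is the component of $v$ in $M_\alpha$, the formal solutions of $P_v$ attached to $\alpha$ are
\[
\Sol_\alpha=\{\ee^{Q_\alpha}z^{\theta_\alpha}\,\ell(z^\eps v_\alpha):\ \ell\in V_\alpha^*\}.
\]

\begin{proposition}\label{PropAux}
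Consider a family of solutions $P_v$ of \textup{(L1), (L2)} with $H^0(E)=\C v$, and an isomonodromic vector, denoted by a dot. The operator $\cA$ is determined, up to an additive constant, by the following linear conditions.
\begin{enumerate}
\item Outside $\cR$ it has poles only at the $q_j$, with polar parts proportional to $C_j(\partial)/(\lambda-q_j)$.
\item At $s\in\cR$, for $\psi\in\Sol_\alpha$, one has $(\cA+\dot X_s\partial-\dot Q_\alpha)\psi\in\ee^{Q_\alpha}z^{\theta_\alpha}\C[[\zeta]][\log z]$.
\end{enumerate}
Here $\dot Q_\alpha$ is taken at fixed $z$, and $\dot X_s=0$ at the poles of $\lambda$.
\end{proposition}

\begin{proof}
The difference $A-\Xi_x$ is horizontal, so it preserves $E_x$. Differentiating the local solutions therefore gives $\cA v\in E_x$ for $x\notin\cR$, and $\cA v\equiv\sum_\alpha\dot Q_\alpha v_\alpha-\dot X_s\partial v$ modulo $E_s$. The second relation is (2).

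At $q_j$, the vectors $v,\dots,\partial^{d-1}v$ span a sublattice of $E_{q_j}$ of colength one. The vector $C_j(\partial)v/(\lambda-q_j)$ is not in this sublattice, but it lies in $E_{q_j}$ because $Pv=0$. So the first relation is (1). Two solutions differ by an element of $H^0(E)=\C v$.
\end{proof}

\section{General Hamiltonian evolutions}

Fix $s\in\cR$, a common multiple $e$ of the $e_\alpha$, and a positive $k\in\frac1e\mathbb Z$. A \emph{$k$-cluster} is a class $\cC\subset\{1,\dots,d\}$ for the equivalence relation $\deg(Q_i-Q_j)<k$. The coefficient $t_{i,k}$ depends only on the $k$-cluster of $i$, and we denote it by $t_{\cC,k}$.

\begin{definition}[Hamiltonians]\label{DefHam}
Choose $i\in\cC$ and put $u_j=\vt(Q_j-Q_i)$. Define
\begin{equation}\label{Ham}
H_s=\Res_s\big(a_2-\tfrac12a_1^2\big)d\lambda,\qquad
H_{\cC,k}=-[z^k\rho^{-1}]\ \frac{\ee^{-Q_i}z^{-\rho}\,\tilde P(\ee^{Q_i}z^\rho)}{\prod_{j=1}^d(\rho-u_j)} .
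\end{equation}
The bracket extracts a coefficient. The factor $(\rho-u_j)^{-1}$ is expanded in powers of $u_j/\rho$ if $j\in\cC$, and in powers of $\rho/u_j$ otherwise. The Hamiltonian of a direction $\dot t$ in $T$ is
\[
H_{\dot t}=\sum_sH_s\dot X_s+\sum_{s,k,\cC}H_{\cC,k}\,\dot t_{\cC,k}.
\]
\end{definition}

Each $H_{\cC,k}$ is a finite linear combination of Laurent coefficients of $P$, with weights depending only on the times. If $\cC=\{i\}$, the formula reduces to
\begin{equation}\label{HamSimple}
H_{i,k}=-\Res_s\ z^{-k}\,\frac{\ee^{-Q_i}P(\ee^{Q_i})}{\prod_{j\ne i}\partial(Q_i-Q_j)}\,d\lambda .
\end{equation}

\begin{proposition}\label{PropOmega}
Let $v(b)\in H^0(E_b)$ be a holomorphic cyclic vector for a family. Let $q_j$ be its distinct apparent singularities, of any multiplicities. Locally on a dense open subset of $\cB$,
\begin{equation}\label{Omega}
\Omega=\sum_jdp_j\wedge dq_j-\sum_sdH_s\wedge dX_s-\sum_{s,k,\cC}d\hat H_{\cC,k}\wedge dt_{\cC,k},
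\end{equation}
where $\hat H_{\cC,k}-H_{\cC,k}$ is annihilated by all vertical vectors.
\end{proposition}

\begin{proof}
See Appendix \ref{AppC}.
\end{proof}

\begin{theorem}[Hamiltonian evolution]\label{ThmMain}
Let $M$ be an irreducible connection of any type $t^0$, and let $\cB$ be a small complete family through $M$. There is a dense open subset of the fibre over $t^0$ such that, near each of its points in $\cB$, one can choose a holomorphic cyclic vector $v(b)\in H^0(E_b)$ with the following properties.
\begin{enumerate}
\item It has exactly $N=g+\chi-1$ apparent singularities, the last $\chi-1$ of which have constant $\lambda$-coordinate. The operator $P_v$ is the unique solution of \textup{(L1), (L2)}.
\item The functions $(q_1,\dots,q_g,p_1,\dots,p_g,t)$ are local coordinates on $\cB$, and $\Omega=\sum_{j\le g}dp_j\wedge dq_j$ on the fibres of $t$.
\item A tangent vector $(\dot q,\dot p,\dot t)$ is isomonodromic if and only if
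\begin{equation}\label{HamEq}
\dot q_j=\frac{\partial H_{\dot t}}{\partial p_j},\qquad \dot p_j=-\frac{\partial H_{\dot t}}{\partial q_j},\qquad 1\le j\le g .
\end{equation}
These equations are compatible for all directions $\dot t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\cB_0$ for the fibre over $t^0$. The pairs $(b,[v])$ with $v\in H^0(E_b)\setminus\{0\}$ and $W(v)=0$ form a closed set that is proper over $\cB$. Since $M$ is irreducible, this set has no point over $M$. After shrinking $\cB$, every nonzero section of every $E_b$ is therefore cyclic.

Take any nonempty open subset of $\cB_0$, and shrink it so that $h=\dim H^0(E_b)$ is constant. Then $h\ge\chi\ge1$. Let $Y$ be the bundle over this subset with fibres $\PP H^0(E_b)$, and pull the family back to $Y$. On a nonempty open subset of $Y$, formula \eqref{Omega} holds and the divisor of $W(v)$ has constant multiplicities. Let $N'$ be the number of its points outside $\cR$. Proposition \ref{PropLinear} gives $N'\le N$.

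On a fibre of $Y$, the map $[v]\mapsto[W(v)]$ is given by forms of degree $d$ without common zero, so it is finite. Moreover $[W(v)]$ is determined by its divisor, hence by the $q_j$. Consequently, at some point of our open subset, $h-1$ of the $q_j$ are local coordinates along the fibre. Fixing their values defines a local section of $Y\to\cB_0$. Along this section, \eqref{Omega} expresses $\Omega$ as a sum of $N'-h+1$ terms $dp_j\wedge dq_j$. As $\Omega$ has rank $2g$ on $\cB_0$,
\[
g+\chi-1=N\ \ge\ N'\ \ge\ g+h-1\ \ge\ g+\chi-1 .
\]
Thus $N'=N$ and $h=\chi$. So $H^1(E_b)=0$, and the $N$ apparent singularities are simple.

Both properties persist at nearby points of the total space $\cB$. By the implicit function theorem, $v$ extends to these points with the same $\chi-1$ values $q_j$ held fixed. Proposition \ref{PropLinear} now gives (1).

By \eqref{Omega}, for any vector $\xi=(\dot q,\dot p,\dot t)$ and any vertical $\delta$,
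\[
\Omega(\xi,\delta)=\sum_{j\le g}(\dot p_j\,\delta q_j-\dot q_j\,\delta p_j)+\delta H_{\dot t}.
\]
This holds on a dense set, hence by continuity on the whole neighbourhood. Taking $\xi$ vertical gives (2), because $\Omega$ is nondegenerate on the fibres. The equivalence in (3) then follows from \eqref{criterion}. Finally, the isomonodromic vectors form the kernel of $\Omega$. This form has constant rank and is closed by \eqref{Omega}, so its kernel is integrable.
\end{proof}

When $\chi=1$ no apparent singularity has to be fixed, and the chart is global.

\begin{theorem}[Birational coordinates]\label{ThmBir}
Assume $\chi=1$, so that $N=g$. Let $\cU$ be the set of points $(q,p,t)$ at which \textup{(L1), (L2)} has exactly one solution.
\begin{enumerate}
\item Modulo permutations of the pairs $(q_j,p_j)$, the fibre $\cU_t$ is in bijection with the isomorphism classes of connections of type $t$ for which $H^0(E)$ is spanned by a cyclic vector with $g$ distinct apparent singularities.
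\item The set $\cU$ is open, and each $\cU_t$ is Zariski open in $((\Sigma\setminus\cR)\times\C)^g$. The operator $P$ and the Hamiltonians are holomorphic on $\cU$ and rational in $(q,p)$. When $\Sigma=\PP^1$ with its standard coordinate, they are also rational in $t$.
\item On all of $\cU$, isomonodromy is equivalent to \eqref{HamEq}.
\item Every irreducible connection of type $t$ is a limit, in a complete family, of connections given by points of $\cU_t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\chi=1$, the condition $H^1(E)=0$ is equivalent to $\dim H^0(E)=1$. So (1) follows from Proposition \ref{PropLinear}, and (4) from Theorem \ref{ThmMain}.

Let $M$ correspond to a point of $\cU$. An endomorphism of $M$ preserves $E$, hence the line $\C v$. It is scalar because $v$ is cyclic. So $M$ lies in a complete family, whose nearby members are again as in (1). The last paragraph of the previous proof applies to this family. It shows that $(q,p,t)$ are local coordinates and proves (3). In particular $\cU$ is open.

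Suppose that $\cU$ is nonempty, and let $n$ be the number of unknowns of the linear system. Its augmented matrix has rank $n$ on the open set $\cU$. It therefore has rank at most $n$ on the whole connected space of parameters $(q,p,t)$. Hence $\cU$ is exactly the locus where the matrix of the homogeneous system has rank $n$. Cramer's rule now gives (2).
\end{proof}

\section{Examples}\label{SecEx}

In this section $\Sigma=\PP^1$, $\lambda$ is the standard coordinate, and $\chi=1$.

\subsection{Calogero--Moser form of the conditions at the apparent singularities}

Write $P=P_0+\sum_j(\lambda-q_j)^{-1}C_j(\partial)$, where $P_0=\sum_{k=0}^da_{0,k}\partial^{d-k}$ has poles only on $\cR$. Introduce the Calogero--Moser matrices (see \cite{Wilson})
\[
\mathsf q=\operatorname{diag}(q_1,\dots,q_g),\qquad Z_{jj}=p_j,\qquad Z_{ji}=-\frac1{q_j-q_i}\quad(i\ne j),
\]
and the column vectors $\mathbf 1=(1,\dots,1)^t$ and $C=(C_1,\dots,C_g)^t$. We have
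\[
B_j(y)=P_0(q_j,y)+\sum_{i\ne j}\frac{C_i(y)}{q_j-q_i},
\]
so (L2) reads $(y-Z)C(y)=-P_0(\mathsf q,y)\mathbf 1$. Divide on the left by $y-Z$. A polynomial solution $C$ exists if and only if the remainder vanishes:
\begin{equation}\label{CM}
\sum_{k=0}^dZ^{d-k}\,a_{0,k}(\mathsf q)\,\mathbf 1=0 .
\end{equation}
In that case $C$ is the quotient.

For $d=2$, write $C_j=-y+\pi_j$. Then $p_j=-\pi_j-a_{0,1}(q_j)+\sum_{i\ne j}(q_j-q_i)^{-1}$, and \eqref{CM} becomes
\[
-a_{0,2}(q_j)=\pi_j^2+a_{0,1}(q_j)\pi_j+\sum_{i\ne j}\frac{\pi_i-\pi_j}{q_j-q_i}.
\]
This is the system for the accessory coefficients in \cite{MOA}, whose momenta are the $\pi_j$. The inverse Toeplitz matrices of that paper correspond to the division by $\partial(Q_1-Q_2)$ in \eqref{HamSimple}.

\subsection{Generic connections on $\mathfrak{gl}_d(\C)$}

Suppose that each pole $s$ has order $r_s$ and a regular semisimple leading coefficient, nonresonant if $r_s=1$. To shorten the formulas, assume $r_\infty\ge3$. Put $r=\sum_sr_s$ and $\Pi=\prod_{s\ne\infty}(\lambda-X_s)^{r_s}$. Then $g=\binom d2(r-2)-(d-1)$.

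Let $P_s^\circ$ be the local monic operator with solutions $\ee^{Q_i}z^{\theta_i}$. Let $a_k^\circ$ be the sum over $s$ of the polar parts of its $k$-th coefficient, taking the polynomial part at infinity.

Here $E_s$ is spanned by the vectors $(z^{r_s-1}\vt)^kv$, $k<d$. By Lemma \ref{LemPole}(3), condition (L1) therefore fixes $a_k$ up to $O((\lambda-X_s)^{-(k-1)r_s})$ at $X_s$, and up to $O(\lambda^{(k-1)(r_\infty-2)-2})$ at infinity. The condition on the coefficient of $\lambda^{-1}$ in $a_1$ is equivalent to $\chi=1$. Hence
\[
a_{0,1}=a_1^\circ,\qquad a_{0,k}=a_k^\circ+\frac{f_k(\lambda)}{\Pi^{k-1}},\qquad \deg f_k\le(k-1)(r-2)-2\quad(2\le k\le d).
\]
The polynomials $f_k$ have $g$ coefficients in total, and \eqref{CM} is a square linear system for them. The part of highest degree in $p$ of its determinant is $\det\big(p_j^{d-k}q_j^i\Pi(q_j)^{1-k}\big)$, with columns indexed by $(k,i)$. This is not identically zero, since the functions $p^{d-k}q^i\Pi(q)^{1-k}$ are linearly independent. So $\cU_t$ is nonempty for all $t$, and \eqref{Ham}, \eqref{HamSimple} give all the Hamiltonians.

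\subsection{A ramified connection of rank three}

Take a single block at infinity, with $Q=\frac35\lambda^{5/3}+3t\lambda^{1/3}$, $\theta=\frac13$ and multiplicity one. Then $g=\chi=1$. Conditions (L1) and \eqref{CM} give
\[
P=\partial^3-3t\partial-\lambda^2+a-\frac{1}{\lambda-q}\big(\partial^2+p\partial+p^2-3t\big),\qquad a=q^2-p^3+3tp .
\]
By \eqref{HamSimple}, each of the three conjugates of $Q$ contributes $a$ to the Hamiltonian, up to a function of $t$. Thus $H=3a$, and $\dot q=9(t-p^2)$, $\dot p=-6q$. This is the first Painlev\'e equation $\ddot p=54(p^2-t)$. Proposition \ref{PropAux} gives $\cA=3(\lambda-q)^{-1}(\partial^2+p\partial+p^2-3t)$.

\section{Outlook}

Two questions remain open here.
\begin{itemize}
\item If the greatest common divisor of the multiplicities does not divide $\chi-1$, we obtain local coordinates but not birational ones. By \eqref{count} and Remark \ref{RemChi}, no choice of exponents then gives $N=g$, so a birational chart would need a different construction.
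\item The extension to other reductive groups, also proposed in \cite{MOA}, is not treated. Our count of apparent singularities is specific to $\mathfrak{gl}_d$.
\end{itemize}

\appendix

\section{Proof of Proposition \ref{PropLinear}}\label{AppA}

For commensurable subspaces we write $[A:B]=\dim A/(A\cap B)-\dim B/(A\cap B)$. Let $\Lambda_x$ be the space of formal operators $R$ of order less than $d$ that satisfy the conditions imposed on $P$ at $x$. At $s\in\cR$, these conditions apply to $\tilde R=(\vt\lambda)^dR$.

\subsection{The poles}

Fix $s\in\cR$. We omit $\alpha$ when a single block is considered. Any monic operator with exponential factors $Q_j$ factors over the field of Puiseux series \cite[Ch.~3]{vdPS}:
\[
\tilde P=(\vt-\tilde y_d)\cdots(\vt-\tilde y_1),\qquad \tilde y_j=\vt Q_j+\beta_j+o(1).
\]
Applying the factors in turn gives, for any $Q$,
\begin{equation}\label{indicial}
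\tilde P(\ee^Qz^\rho)=\ee^Qz^{\rho-\sum_j\deg(Q-Q_j)}\big(b_Q(\rho)+o(1)\big),\qquad b_Q(\rho)=\kappa_Q\prod_{Q_j=Q}(\rho-\rho_j).
\end{equation}
Here $\rho_j=\beta_j+\sum_{l<j}\deg(Q_j-Q_l)$, and $\kappa_Q$ is the product of the leading coefficients of the nonzero $\vt(Q-Q_j)$. Define the lattice
\[
E_s'=\bigoplus_\alpha z^{-\nu_\alpha}\prod_{k\ge0}\zeta^k\eps^{n_{\alpha,k}}V_\alpha .
\]
Since $\sum_{j,k}\min(n_j,n_k)=\sum_k(2k+1)n_k$, it satisfies $[E_s:E_s']=c_s-I_s$.

\begin{lemma}\label{LemPole}\leavevmode
\begin{enumerate}
\item Every cyclic $v\in E_s$ has $\ex_s(v)\ge0$.
\item A monic operator satisfies \textup{(L1)} at $s$ if and only if it equals $P_v$ for a cyclic $v\in E_s$ of excess zero.
\item In that case $\tilde P_vE_s=E_s'=\{\tilde Rv:R\in\Lambda_s\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the lower bound.} The space $\Sol_\alpha$ is isomorphic to $V^*$, with $\eps$ acting as $\partial/\partial\log z$. Let $\cF^k$ be the subspace of solutions of order at least $k$ in $\zeta$, so that $\cF^0=V^*$. Let $\mu_k$ be the multiplicity of $\theta+k/e$ as a root of $b_Q$.

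The coefficient of $\zeta^k$ in an element of $\cF^k$ is a polynomial in $\log z$ killed by $b_Q(\theta+k/e+\eps)$. So it has degree less than $\mu_k$. On the other hand, the dimensions of the spaces $\Sol_\alpha$ with a given $Q$ add up to $\deg b_Q$. Therefore $\cF^k/\cF^{k+1}$ consists of all polynomials of degree less than $\mu_k$, and the numbers $\theta_\alpha+k/e_\alpha$ account for all the roots of $b_Q$.

In particular $\cF^k/\cF^{k+1}$ is a cyclic $\C[\eps]$-module, and $V^*/\cF^{k+1}$ is a quotient of $V^*$ with at most $k+1$ generators. Hence
\begin{equation}\label{dominance}
\mu_0+\dots+\mu_k\le n_0+\dots+n_k,\qquad \sum_k\mu_k=m .
\end{equation}

Let $F=\bigoplus_{k<d}\cO\,\vt^kv$. The vector $v\wedge\dots\wedge\vt^{d-1}v$ has logarithmic derivative $\sum_j\tilde y_j$, so $[E_s:F]=\sum_j\beta_j-\tau_s$. Moreover
\[
\sum_j\beta_j=\sum_j\rho_j-\frac{I_s}2,\qquad \sum_j\rho_j=\sum_\alpha\Big(e_\alpha m_\alpha\theta_\alpha+\sum_kk\mu_{\alpha,k}\Big),\qquad \operatorname{ord}_sW(v)=[E_s:F]-\binom d2 .
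\]
Combining these identities,
\begin{equation}\label{index}
\ex_s(v)=\sum_{\alpha,k}k(\mu_{\alpha,k}-n_{\alpha,k}),\qquad [E_s:F]=\ex_s(v)+\tfrac12(c_s-I_s-d).
\end{equation}
By \eqref{dominance} the excess is nonnegative, and it vanishes exactly when $\mu_\alpha=n_\alpha$ for all $\alpha$.

\emph{Step 2: necessity of \textup{(L1)}.} Assume $\mu=n$. By \eqref{indicial}, $\tilde P$ has an expansion of the form in (L1). We must show that
\begin{equation}\label{divis}
b_l(k/e+\eps)\equiv0\pmod{\eps^{n_{k+l}}}\qquad(k,l\ge0).
\end{equation}
The quotient $V^*/\cF^k$ has at most $k$ Jordan blocks and dimension $n_0+\dots+n_{k-1}$. So its Jordan type is $(n_0,\dots,n_{k-1})$. It follows that $\eps^{n_k}$ has the same rank on $V^*$ and on $V^*/\cF^k$, and hence that $\eps^{n_k}\cF^k=0$.

If $n_k>0$, there is thus a solution $\ee^Qz^\theta\sum_jf_j\zeta^{k+j}$, where the $f_j$ are polynomials in $\log z$ of degree less than $n_k$ and $\deg f_0=n_k-1$. It satisfies
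\begin{equation}\label{recursion}
\sum_{j=0}^lb_{l-j}\big((k+j)/e+\eps\big)f_j=0\qquad(l\ge0).
\end{equation}
We prove \eqref{divis} by induction on $l$. By the induction hypothesis, the terms with $j\ge1$ have degree less than $n_k-n_{k+l}$. So does the term with $j=0$, and this is \eqref{divis}.

\emph{Step 3: sufficiency.} Call $v$ \emph{standard} if its component in the $k$-th summand of each $M_\alpha$ is $\zeta^k$ times a unit of $(\C[\eps]/\eps^{n_k})[[\zeta]]$. The corresponding scalar solutions have leading terms $\zeta^k$ times polynomials in $\log z$ of degrees $0,\dots,n_k-1$. Together with their conjugates they are linearly independent. So a standard vector is cyclic and has $\mu=n$. By Step 2 its operator $P^\circ$ satisfies (L1).

Let $P$ be monic and satisfy (L1), and put $P_\sigma=P^\circ+\sigma(P-P^\circ)$. For all but finitely many $\sigma$, the polynomials $b_{\alpha,0}$ of $P_\sigma$ are all nonzero. For such $\sigma$, formula \eqref{indicial} and the divisibility in (L1) show that each $Q_i$ is an exponential factor of $P_\sigma$ with at least its prescribed multiplicity. These multiplicities add up to $d$, so they are exact. Then \eqref{indicial} shows that $P_\sigma$ and $P^\circ$ have the same $b_{\alpha,0}$. As $b_{\alpha,0}$ is affine in $\sigma$, this also holds for $\sigma=1$. Thus
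\begin{equation}\label{unit}
b_0(k/e+\eps)=\eps^{n_k}\cdot(\text{unit})\qquad(k\ge0).
\end{equation}
By \eqref{divis} and \eqref{unit}, the recursion \eqref{recursion} can be solved in $\C[\eps]/\eps^{n_k}$ with $f_0=1$. This produces a standard vector $v$ with $Pv=0$, so $P=P_v$.

\emph{Step 4: the lattices.} An operator satisfying (L1) acts on $M_\alpha$ by
\[
\zeta^kw\mapsto z^{-\nu}\sum_l\zeta^{k+l}\,b_l(k/e+\eps)\,w .
\]
By \eqref{divis} it maps $E_s$ into $E_s'$. For $\tilde P_v$ this map is onto, by \eqref{unit} and successive approximation.

Finally let $w\in E_s$. The order of the Wronskian is upper semicontinuous, so by (1) the vector $v+\sigma w$ has excess zero for small $\sigma$. The derivative $R$ of $P_{v+\sigma w}$ at $\sigma=0$ therefore lies in $\Lambda_s$, and it satisfies $\tilde Rv=-\tilde P_vw$. This proves (3).
\end{proof}

\subsection{The apparent singularities}

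\begin{lemma}\label{LemApp}
Let $q\notin\cR$. A monic operator has $d$ independent solutions in $\cO$ whose Wronskian has a simple zero at $q$ if and only if its coefficients have at most simple poles and \textup{(L2)} holds for some $p$. Then $p$ is given by \eqref{momenta}, and $P\cO=\C(z^{-1}+p)+z\cO$.
\end{lemma}

\begin{proof}
For an operator with at most simple poles and $\psi\in\cO$,
\[
P\psi=z^{-1}\,(C(\partial)\psi)(q)+\big((\partial C(\partial)+B(\partial))\psi\big)(q)+O(z).
\]
So (L2) says that $P$ maps $\cO$ into $\mathcal G=\C(z^{-1}+p)+z\cO$. The coefficients of $y^d$ and $y^{d-1}$ in (L2) give $\Res_qa_1d\lambda=-1$ and \eqref{momenta}.

Suppose that the Wronskian of $d$ solutions in $\cO$ has a simple zero. By Cramer's rule the coefficients have at most simple poles, and $\Res_qa_1d\lambda=-1$. The $(d-1)$-jets of the solutions span a hyperplane. The linear forms defined by $C\neq0$ and by $yC+B$, both of degree less than $d$, vanish on this hyperplane. They are therefore proportional, which is (L2).

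Conversely, assume (L2). Then $Pz^k=k(k-1)\cdots(k-d+2)(k-d)z^{k-d}+\cdots$. So $P$ maps $z^{d+1}\cO$ bijectively onto $z\cO$, and $Pz^{d-1}\notin z\cO$. Hence $P:\cO\to\mathcal G$ is onto, with a kernel of dimension $d$. The Wronskian has a simple zero because $\Res_qa_1d\lambda=-1$.
\end{proof}

\subsection{End of the proof}

Parts (1) and (2) of Proposition \ref{PropLinear} follow from the two lemmas and \eqref{count}. It remains to prove (3).

Define $v^*\in M^*$ by $\langle v^*,\partial^kv\rangle=\delta_{k,d-1}$ for $k<d$. This is a cyclic vector, annihilated by the formal adjoint $P^*$. So $\Phi(R)=R^*v^*\,d\lambda$ is a bijection from the operators of order less than $d$ to the meromorphic $M^*$-valued one-forms, both globally and at each point. We claim that
\begin{equation}\label{duality}
\Phi(\Lambda_x)=E_x^\vee\,dz\qquad\text{for all }x .
\end{equation}
Granting this, the solutions of the homogeneous system are identified with $H^0(E^\vee\otimes K_\Sigma)=H^1(E)^*$, which proves (3).

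At the regular points of $P$ outside $\cR$, \eqref{duality} is clear. At the other points, let $R\in\Lambda_x$ and $w\in E_x$. By the two lemmas, $Rw=Pw_1$ for some $w_1\in E_x$. Integrating by parts,
\[
\Res_x\langle\Phi(R),w\rangle=\Res_x\langle v^*,Pw_1\rangle d\lambda=\Res_x\langle P^*v^*,w_1\rangle d\lambda=0 .
\]
So $\Phi(\Lambda_x)\subset E_x^\vee dz$. To obtain equality we compare indices.

At $s\in\cR$, let $\cD$ be the set of $R$ with $\tilde R\in\bigoplus_{k<d}\cO\vt^k$. By Lemma \ref{LemPole}(3) and \eqref{index},
\[
[\cD:\Lambda_s]=[F:E_s']=\tfrac12(c_s-I_s+d)=[E_s:F]+d .
\]
Put $\tilde v^*=(\vt\lambda)^{1-d}v^*$. Then $\Phi(\cD)$ is spanned over $\cO$ by the forms $\vt^k\tilde v^*\,dz/z$, $k<d$. The matrix $\langle\vt^k\tilde v^*,\vt^jv\rangle$ has determinant $\pm1$. Hence $[\Phi(\cD):E_s^\vee dz]=[E_s:F]+d$ as well.

At $q_j$, let $\cD=\bigoplus_{k<d}\cO\partial^k$. The space $\Lambda_{q_j}$ is cut out of $z^{-1}\cD$ by $d+1$ independent equations, so $[\cD:\Lambda_{q_j}]=1$. The same determinant argument gives $[\Phi(\cD):E_{q_j}^\vee dz]=\operatorname{ord}_{q_j}W(v)=1$. This proves \eqref{duality}. \qed

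\section{Proof of Proposition \ref{PropComplete}}\label{AppB}

\subsection{Dimension and nondegeneracy}

This part is standard; compare \cite{BE}. Let $U=\Sigma\setminus\cR$, which is affine. Subtracting a global matrix from the $\xi_x$ removes their poles on $U$. Therefore
\[
\HH=\ker\Big(H^1_{dR}(U,\End E)\to\bigoplus_{s\in\cR}\operatorname{coker}\nabla_s\Big),
\]
where $\nabla_s$ is the connection on $\End M_s$. We use three classical facts.
\begin{enumerate}
\item The residue pairing identifies $\operatorname{coker}\nabla_s$ with the dual of $\ker\nabla_s$. This follows from the Levelt--Turrittin decomposition.
\item A collection $(\xi_s)$ whose residue pairing with all $\End E$-valued forms regular on $U$ vanishes comes from a section over $U$. This is Serre duality.
\item The de Rham Euler characteristic of $\End E$ on $U$ is $d^2(2-2\gamma-|\cR|)-\sum_sI_s$ \cite[II.6.21]{Deligne}.
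\end{enumerate}
By (1) and (2), the cokernel of the displayed map is dual to the space of global horizontal endomorphisms, which has dimension one. Then (3) gives
\[
\dim\HH=2+d^2(2\gamma-2+|\cR|)+\sum_s(I_s-c_s)=2g .
\]
Now let $\phi=\nabla\xi_s$ be regular on $U$ and orthogonal to $\HH$. The functional defined by $(\xi_s)$ on forms regular on $U$ factors through their image in $\bigoplus_s\operatorname{coker}\nabla_s$. By (1), we can add horizontal sections to the $\xi_s$ so that this functional vanishes. By (2), $\phi$ is then exact.

\subsection{Existence of complete families}

Let $L_0$ be a matrix of $M$. Choose points $x_1,\dots,x_\gamma\notin\cR$ at which $L_0$ is regular, with $H^1(\cO_\Sigma(\sum x_i))=0$. Multiply the basis by a function with a simple zero at each $x_i$. Then $L_0=z^{-1}I+O(1)$ at these points. Let $\cR'$ be the union of $\cR$ and the poles of $L_0$.

At $x\in\cR'$ write $L_0=G_x\cdot L_x^{\rm mod}(t^0)$, and consider the local matrices
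\[
L_x=(g_xG_x)\cdot L_x^{\rm mod}(t).
\]
Here $g_x$ is a polynomial matrix of degree less than $n'$, close to $I$. At $x_i$ it is further multiplied by $\prod_a(I+\sigma_az^{-1}\mathsf N_a)$, where the $\mathsf N_a$ form a basis of $\mathfrak{sl}_d$ with $\mathsf N_a^2=0$. The parameters are $t$, the coefficients of the $g_x$, the $\sigma_a$ and the positions of the $x_i$. The other points of $\cR'\setminus\cR$ keep their $\lambda$-coordinate.

For $n$ large, any $L$ with $L\,d\lambda\equiv L_x\,d\lambda$ modulo $z^ndz$ is formally equivalent to $L_x$, holomorphically in the parameters. Indeed, in the model frame we must solve $\nabla G=\varrho G$, where $\varrho$ has large valuation. Over $\C((z^{1/e}))$, the operator $(\vt\lambda)\nabla$ is a direct sum of operators $\vt-\vt(Q_i-Q_j)+\text{(constant matrix)}$. On series of large valuation these have inverses that do not lower the valuation. The inverses are holomorphic in $t$, because the degrees $\deg(Q_i-Q_j)$ are fixed. So $G=I+\nabla^{-1}(\varrho G)$ is solved by iteration.

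The required $n$ depends only on the pole orders of $(g_xG_x)^{\pm1}$, and not on $n'$. Fix such a large $n$. Then choose $n'$ so that $\nabla(z^{n'}\mathfrak{gl}_d(\cO))\,d\lambda\subset z^n\mathfrak{gl}_d(\cO)\,dz$ at every point of $\cR'$.

By Serre duality, a global $L$ satisfying these congruences and regular outside $\cR'$ exists exactly when the functional
\[
o(Y)=\sum_{x\in\cR'}\Res_x\Tr(YL_x)\,d\lambda,\qquad Y\in\mathfrak{gl}_d\otimes H^0(\cO_\Sigma(n\cR')),
\]
vanishes. It is then unique. The number $o(I)$ does not depend on the parameters, so it is zero.

At the base point, a vertical variation gives $\delta L_x=\nabla\Xi_x$. Modulo $z^{n'}$, the $\Xi_x$ are arbitrary regular matrices, with arbitrary simple poles allowed at the $x_i$. The scalar part of such a pole comes from moving $x_i$. We have
\[
\delta o(Y)=-\sum_x\Res_x\Tr(\Xi_x\nabla Y)\,d\lambda .
\]
If this vanishes for all vertical $\delta$, then $\nabla Y\,d\lambda$ is holomorphic and vanishes at the $x_i$. It is therefore zero, and $Y$ is scalar. By the implicit function theorem, the equation $o=0$ defines a manifold that is submersive over $T$. It carries a family.

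Let $\phi=\nabla\xi_x$ represent a class in $\HH$. Since $H^1(\cO_\Sigma(\sum x_i))=0$, we may subtract a global matrix so that the $\xi_x$ are regular except for simple poles at the $x_i$. The vertical variation with $\Xi_x\equiv\xi_x$ has $\delta o=0$ by the residue theorem, and $\delta L=\phi$ by uniqueness. So the vertical tangent space surjects onto $\HH$.

Restrict to a submanifold, still submersive over $T$, for which this map is bijective at the base point. Nearby, $\Omega$ remains nondegenerate on the fibres, and the endomorphisms remain scalar by semicontinuity. Since $\dim\HH=2g$, the family is complete. \qed

\section{Proof of Proposition \ref{PropOmega}}\label{AppC}

We work in the oper gauge, on the dense open set where the divisor of $W(v)$ has constant multiplicities and $L$ defines a family. Let $x$ be a point of $\cR$ or an apparent singularity. We compute
\[
\Omega_x(\delta_1,\delta_2)=\Res_x\Tr(\Xi_1\,\delta_2L)\,d\lambda,\qquad \Xi_a=\delta_a\Psi\,\Psi^{-1}.
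\]
For a Puiseux series, the residue is the coefficient of $dz/z$.

\subsection{Passage to the Miura gauge}

Write $\Psi=G\,\ee^Qz^\Theta$. Here $G$ is a Puiseux matrix, $Q=\operatorname{diag}(Q_j)$, and $\Theta$ is constant, upper triangular and commutes with $Q$. At an apparent singularity, $Q=\Theta=0$.

The leading principal minors of $\Psi$ are Wronskians of independent solutions, so they are nonzero. We restrict to the dense open set where their valuations are locally constant. Gauss decomposition of $G$ gives a lower unipotent Puiseux matrix $\Gamma$, holomorphic in $b$, such that $\Gamma\Psi$ is upper triangular. Its diagonal entries $\phi_j$ satisfy
\begin{equation}\label{logphi}
\log\phi_j=Q_j+\text{const}\cdot\log z+h_{j,0}+\sum_{k>0}\frac{h_{j,k}}kz^k,
\end{equation}
where the coefficient of $\log z$ is locally constant in $b$.

The matrix $\Gamma\cdot L$ is upper triangular. It is also the sum of a lower triangular matrix and a superdiagonal of ones. Hence it is bidiagonal, with diagonal entries $y_j=\partial\log\phi_j$, and $P=(\partial-y_d)\cdots(\partial-y_1)$.

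Up to conjugation, this gauge transformation replaces $\Xi_a$ by $\Xi_a+\eta_a$ and $\delta_aL$ by $\delta_aL+\nabla\eta_a$, where $\eta_a=\Gamma^{-1}\delta_a\Gamma$ is strictly lower triangular. Both $\delta_aL$ and $\nabla\eta_a$ are lower triangular. The change in $\Omega_x$ is therefore
\[
\Res_x\Tr\big(\eta_1(\delta_2L+\nabla\eta_2)-\delta_1L\,\eta_2\big)\,d\lambda=0 .
\]
In the new gauge $\Xi_1$ is upper triangular and the variation of the Lax matrix is diagonal. Thus
\begin{equation}\label{Miura}
\Omega_x(\delta_1,\delta_2)=\sum_j\Res_x\,(\delta_1\log\phi_j)\,(\delta_2y_j)\,d\lambda .
\end{equation}

\subsection{The local contribution}

Let $X=\lambda(x)$, with $\delta X=0$ if $x$ is a pole of $\lambda$. Let $\delta^z$ denote differentiation at fixed $z$, so that $\delta=\delta^z-\delta X\,\partial$. Substitute this in \eqref{Miura}, use \eqref{logphi} and integrate by parts. We obtain
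\[
\Omega_x=d\Big(\frac12\sum_j\Res_xy_j^2\,d\lambda\Big)\wedge dX+\sum_{j,k}dt_{j,k}\wedge dh_{j,k}.
\]
The factorization of $P$ gives $a_1=-\sum_jy_j$, and $a_2=\sum_{i<j}y_iy_j$ up to a derivative. Hence
\[
\frac12\sum_j\Res_xy_j^2\,d\lambda=\Res_x\big(\tfrac12a_1^2-a_2\big)\,d\lambda .
\]
This equals $p_j$ at $q_j$, whatever the multiplicity, and it equals $-H_s$ at $s$. Summing over $x$ gives \eqref{Omega}, with $\hat H_{\cC,k}=\sum_{j\in\cC}h_{j,k}$.

\subsection{Linear form of the Hamiltonians}

It remains to show that $\delta H_{\cC,k}=\delta\hat H_{\cC,k}$ for vertical $\delta$. We have $\tilde P=(\vt-\tilde y_d)\cdots(\vt-\tilde y_1)$, where $\tilde y_j-\vt\log\phi_j$ is a constant independent of $b$. So $\delta\tilde y_j=\sum_{l>0}\delta h_{j,l}\,z^l$.

The \emph{symbol} of an operator $\sum f_n\vt^n$ is $\sum f_n\rho^n$. The numerator in \eqref{Ham} is the symbol of $\ee^{-Q_i}\tilde P\,\ee^{Q_i}$, which is the ordered product of the factors $\vt-u_j-\beta_j-o(1)$.

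Put $\kappa=k-\frac1{2e}>0$, and give $z^a\rho^b$ the weight $a-\kappa b$. The weight of a series is the least weight of its monomials. We make three observations.
\begin{itemize}
\item The weight of $u_j$ is greater than $-\kappa$ if $j\in\cC$, and less than $-\kappa$ otherwise. So the expansions in Definition \ref{DefHam} are those in increasing weight, and each $\rho-u_j$ has weight at most $-\kappa$.
\item The symbol of a composition of operators with symbols $\sigma_1,\sigma_2$ is $\sum_n\partial_\rho^n\sigma_1\,\vt^n\sigma_2/n!$. It differs from $\sigma_1\sigma_2$ by terms whose weight is higher by at least $\kappa$.
\item The weight of $\delta\tilde y_j$ is at least $1/e$.
\end{itemize}
Apply $\delta$ to the ordered product and divide its symbol by $\prod_j(\rho-u_j)$. The result is
\[
-\sum_j\frac{\delta\tilde y_j}{\rho-u_j}+\Big(\text{terms of weight at least }2\kappa+\frac1e\Big).
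\]
The monomial $z^k\rho^{-1}$ has weight $2\kappa+\frac1{2e}$, so the error terms do not contribute to its coefficient. The coefficient of $\rho^{-1}$ in $(\rho-u_j)^{-1}$ is $1$ for $j\in\cC$ and $0$ otherwise. Therefore $\delta H_{\cC,k}=\sum_{j\in\cC}\delta h_{j,k}=\delta\hat H_{\cC,k}$. \qed

\begin{thebibliography}{99}

\bibitem{AM} M.~Alameddine, O.~Marchal, \emph{Explicit Hamiltonian representations of meromorphic connections and duality from different perspectives: a case study}, arXiv:2406.19187.

\bibitem{BHH} M.~Bertola, J.~Harnad, J.~Hurtubise, \emph{Hamiltonian structure of rational isomonodromic deformation systems}, arXiv:2212.06880.

\bibitem{BE} S.~Bloch, H.~Esnault, \emph{Local Fourier transforms and rigidity for $\mathcal D$-modules}, Asian J. Math. 8 (2004).

\bibitem{Boalch} P.~Boalch, \emph{Symplectic manifolds and isomonodromic deformations}, Adv. Math. 163 (2001).

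\bibitem{Deligne} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{DL} K.~Diarra, F.~Loray, \emph{Normal forms for rank two linear irregular differential equations and moduli spaces}, arXiv:1907.07678.

\bibitem{DDX} P.~Dimakis, D.~Dinh, S.~Xu, \emph{Lagrangian correspondences for moduli spaces of Higgs bundles and holomorphic connections}, arXiv:2604.14127.

\bibitem{DS} V.~Drinfeld, V.~Sokolov, \emph{Lie algebras and equations of Korteweg--de Vries type}, J. Soviet Math. 30 (1985).

\bibitem{DM} B.~Dubrovin, M.~Mazzocco, \emph{Canonical structure and symmetries of the Schlesinger equations}, Comm. Math. Phys. 271 (2007).

\bibitem{Iwasaki} K.~Iwasaki, \emph{Fuchsian moduli on a Riemann surface: its Poisson structure and Poincar\'e--Lefschetz duality}, Pacific J. Math. 155 (1992).

\bibitem{JMU} M.~Jimbo, T.~Miwa, K.~Ueno, \emph{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients I}, Physica D 2 (1981).

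\bibitem{Komyo} A.~Komyo, \emph{Description of generalized isomonodromic deformations of rank two linear differential equations using apparent singularities}, arXiv:2003.08045.

\bibitem{KLSS} A.~Komyo, F.~Loray, M.-H.~Saito, Sz.~Szab\'o, \emph{Canonical coordinates for moduli spaces of rank two irregular connections on curves}, arXiv:2309.05012.

\bibitem{Krichever} I.~Krichever, \emph{Isomonodromy equations on algebraic curves, canonical transformations and Whitham equations}, Mosc. Math. J. 2 (2002).

\bibitem{KW} B.~Kupershmidt, G.~Wilson, \emph{Modifying Lax equations and the second Hamiltonian structure}, Invent. Math. 62 (1981).

\bibitem{MA} O.~Marchal, M.~Alameddine, \emph{Hamiltonian representation of isomonodromic deformations of twisted rational connections: the Painlev\'e 1 hierarchy}, arXiv:2302.13905.

\bibitem{MOA} O.~Marchal, N.~Orantin, M.~Alameddine, \emph{Hamiltonian representation of isomonodromic deformations of general rational connections on $\mathfrak{gl}_2(\mathbb C)$}, arXiv:2212.04833.

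\bibitem{Matsumoto} T.~Matsumoto, \emph{Moduli spaces of logarithmic connections associated with difference Painlev\'e equations of type $E_n^{(1)}$}, arXiv:2610.29698.

\bibitem{Oshima} T.~Oshima, \emph{Fractional calculus of Weyl algebra and Fuchsian differential equations}, MSJ Memoirs 28, 2012.

\bibitem{vdPS} M.~van der Put, M.~Singer, \emph{Galois theory of linear differential equations}, Springer, 2003.

\bibitem{Rains} E.~Rains, \emph{The birational geometry of noncommutative surfaces}, arXiv:1907.11301.

\bibitem{Wilson} G.~Wilson, \emph{Collisions of Calogero--Moser particles and an adelic Grassmannian}, Invent. Math. 133 (1998).

\bibitem{Yamakawa} D.~Yamakawa, \emph{Fundamental two-forms for isomonodromic deformations}, J. Integrable Syst. 4 (2019).

\end{thebibliography}

\end{document}
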